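\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\SheafHom}{\mathcal{H}om}

\begin{document}
\title[D-equivalence for Enriques manifolds]{On the D-equivalence conjecture for Enriques manifolds and other finite quotients of varieties of $K3^{[n]}$-type}
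\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be an Enriques manifold whose universal cover $X$ is of $K3^{[n]}$-type. The D-equivalence conjecture predicts that every smooth projective minimal model of $Z$ has the same derived category as $Z$. We prove this for all members of the deformation families constructed from $K3$ surfaces by Oguiso--Schr\"oer and Boissi\`ere--Nieper-Wi{\ss}kirchen--Sarti, for every $Z$ of odd index, and for every $Z$ with the same Picard number as $X$. These are cases of a theorem about birational maps of varieties of $K3^{[n]}$-type that commute with a finite group, which need not preserve the symplectic form. The proof shows that the known hyperholomorphic Fourier--Mukai kernels can be made compatible with the group. It uses a uniqueness theorem for their fibers and a construction of such kernels on the walls that contain the invariant ample classes.
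\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Derived categories of Enriques manifolds}

An {\em Enriques manifold} is a compact complex manifold $Z$, not simply connected, whose universal cover $X$ is an irreducible holomorphic symplectic manifold. Write $\dim X=2n$. Then $Z$ is projective, and $\pi_1(Z)$ is a cyclic group which acts faithfully on $H^{2,0}(X)$. Its order $d$ divides $n+1$ and is called the {\em index} of $Z$ \cite{OS,BNS}. We say that $Z$ is of {\em $K3^{[n]}$-type} if $X$ is deformation equivalent to the Hilbert scheme of $n\geq2$ points on a $K3$ surface. The examples of this type in \cite{OS,BNS} are quotients of Hilbert schemes, or of moduli spaces of stable sheaves, by an involution induced from a fixed point free involution of the surface.

Bondal, Orlov and Kawamata conjectured that birational smooth projective varieties with numerically trivial canonical classes have equivalent bounded derived categories \cite{BO,Ka1}. We prove the following cases.

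\begin{thm}\label{thm-Enriques}
Let $Z$ be an Enriques manifold of $K3^{[n]}$-type, of index $d$ and with universal cover $X$. Assume one of the following.
\begin{enumerate}
\item[(a)] $d$ is odd.
\item[(b)] $d\equiv2\pmod4$, and $\pi_1(Z)$ acts trivially on the discriminant group of the lattice $H^2(X,\ZZ)$.
\item[(c)] $X$ and $Z$ have the same Picard number.
\end{enumerate}
Then $D^b(Z')\cong D^b(Z)$ for every smooth projective variety $Z'$ which is birational to $Z$ and has numerically trivial canonical class.
\end{thm}

The proof is in Section \ref{sec-Enriques}. In the examples mentioned above the involution acts on the Mukai lattice and fixes the Mukai vector. Hence (b) holds for them and for all their deformations. Condition (c) holds for a very general deformation of any $Z$ of index two.

\subsection{Birational maps commuting with a finite group}

Kawamata extended the conjecture to Deligne--Mumford stacks \cite{Ka2}, and we work in that setting. If $X$ is of $K3^{[n]}$-type, the discriminant group of $H^2(X,\ZZ)$ is cyclic of order $2n-2$. We call $\lambda\in H^2(X,\ZZ)$ {\em even} if $\lambda/2$ represents the element of order two. Thus $\lambda$ is even if it pairs evenly with every class and is not divisible by $2$.

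\begin{thm}\label{thm-main}
Let a finite group $G$ act on projective varieties $X$ and $X'$ of $K3^{[n]}$-type, and let $X\dashrightarrow X'$ be a $G$-equivariant birational map. Assume one of the following.
\begin{enumerate}
\item\label{case-even} $\Pic(X)^G$ contains an even class $L$.
\item\label{case-trivial} $G$ acts trivially on $\Pic(X)$, and $\Pic(X)$ contains a class $L$, not divisible by $2$, with $(L,L)\equiv2n-2\pmod4$.
\end{enumerate}
Then $D^b([X/G])\cong D^b([X'/G])$.
\end{thm}

For trivial $G$ the conclusion is known, with neither assumption, by a theorem of Maulik, Shen, Yin and Zhang \cite{MSYZ}. They cross one wall of the movable cone at a time. Given neighboring models $X$ and $X'$, they find a third variety $Y$ on which the wall is absent. They then apply Markman's hyperholomorphic bundles \cite{M-Hodge} on $X\times Y$ and $X'\times Y$, which induce equivalences by a result of Kapustka and Kapustka \cite{KK}. We use the same scheme. The difficulty is that these bundles are obtained by deformation along paths on which $G$ does not act, so their construction gives no compatibility with $G$.

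Two results supply the compatibility. The first extends to higher dimensions Mukai's theorem on the connectedness of two-dimensional moduli spaces of sheaves on a $K3$ surface \cite{Mu1}.

\begin{thm}[Theorem \ref{thm-unique}]\label{thm-intro-unique}
Let $X$ and $Y$ be projective irreducible holomorphic symplectic manifolds and let $\omega$ be a K\"ahler class on $X$. Let $\Phi:D^b(Y,\alpha)\to D^b(X)$ be a Fourier--Mukai equivalence which sends the sky-scraper sheaves to $\omega$-hyperholomorphic vector bundles $U_y$. Then every $\omega$-hyperholomorphic vector bundle on $X$ with the Chern character of $U_y$ is isomorphic to one of the $U_y$.
\end{thm}

The second concerns the choice of $\omega$. For $g\in G$, the bundle $g^*U_y$ is hyperholomorphic for $g^*\omega$. One would like to take $\omega$ invariant, but all invariant ample classes may lie on a numerical wall for the stability of $U_y$. Proposition \ref{prop-wall} constructs a stable kernel at a general point of each such wall. Theorem \ref{thm-intro-unique} identifies it with the kernels on the two sides. Consequently $G$ permutes the bundles $U_y$. The permutations of $Y$ obtained from $X$ and from $X'$ agree, and so the composite equivalence commutes with $G$.

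\begin{rem}
We do not settle the conjecture for all Enriques manifolds. Those of $K3^{[n]}$-type that satisfy none of (a), (b), (c) are left open, as are those covered by other deformation types. The assumptions in Theorem \ref{thm-main} are used to cancel a class of order two in the slope of $U_y$ by an invariant divisor.
\end{rem}

\subsection{Related work}

Kaledin proved the conjecture for symplectic resolutions \'etale locally on the base \cite{Kal}. Halpern-Leistner proved it for moduli spaces of sheaves on $K3$ surfaces \cite{HL}. Hartlieb and Shah recently constructed hyperholomorphic kernels from Lagrangian fibrations and proved it for O'Grady's ten-dimensional type \cite{HS}. The deformation of Mukai's universal bundles along twistor lines is due to Buskin \cite{Bu}, and Section \ref{sec-existence} adapts Markman's higher dimensional version of it \cite{M-Hodge}. The stability argument in Lemma \ref{lem-no-subsheaf} is a variant of \cite[Lemma 11.5]{M-modular}. The use of commutative algebra to recognize a sky-scraper sheaf from the length of a complex goes back to Bridgeland and Maciocia \cite{BM}.

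\section{A hyperholomorphic bundle with the class of a point comes from a point}\label{sec-unique}

Section \ref{sec-hh} collects the results of Verbitsky that we need. In Section \ref{sec-proof-unique} we prove Theorem \ref{thm-intro-unique}, by comparing the hard Lefschetz theorem on $X$ with the local structure of a complex on $Y$.

\subsection{Hyperholomorphic bundles}\label{sec-hh}

Let $T$ be an irreducible holomorphic symplectic manifold, or a product of two, endowed with a hyper-K\"ahler structure with K\"ahler class $\omega$. A twisted vector bundle $E$ on $T$ has the characteristic class $\kappa(E)$, which depends only on $\PP(E)$ and equals $ch(E)\exp(-c_1(E)/\rank E)$ when $E$ is untwisted. Its component in $H^4(T,\QQ)$ is denoted by $\kappa_2(E)$. We call $E$ {\em $\omega$-hyperholomorphic} if $\PP(E)$ has a projective unitary connection, compatible with its holomorphic structure, whose curvature is invariant under the group $SU(2)$ of unit quaternions. Stability always means slope-stability. We use the following facts; see \cite{V-bundles}, and \cite{Pe} and \cite[Sec.~6]{M-BBF} for the twisted case.

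\begin{enumerate}
\item[(V1)] If $E$ is $\omega$-stable and $\kappa_2(E)$ is $SU(2)$-invariant, then $E$ is $\omega$-hyperholomorphic. An $\omega$-hyperholomorphic bundle is $\omega$-polystable, and it is stable exactly when its connection is irreducible. The connection extends $E$ to a twisted bundle on the twistor family of $T$. If $E$ is stable, so is its deformation to each fiber.
\item[(V2)] Let $E$ be untwisted and $\omega$-hyperholomorphic, with $c_1(E)=0$. The numbers $h^i(E)$ are constant along the twistor family. If $\dim T=2n$ and $\sigma$ is the symplectic form, then
\[
\bar\sigma^k:H^{n-k}(T,E)\longrightarrow H^{n+k}(T,E)
\]
is an isomorphism for $0\leq k\leq n$ \cite[Theorem 4.2A and Cor.~8.1]{V-bundles}.
\item[(V3)] An $\omega$-stable bundle is stable for all K\"ahler classes close to $\omega$. Indeed, the linearization of the Hermite--Einstein equation at an irreducible projective connection is invertible.
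\end{enumerate}

If $E_1$ and $E_2$ are $\omega$-hyperholomorphic, then so is $\SheafHom(E_1,E_2)$. Given a bundle $U$ on $X\times Y$, we write $U_y$ and $U_x$ for its restrictions to $X\times\{y\}$ and $\{x\}\times Y$. They are hyperholomorphic if $U$ is hyperholomorphic for a product hyper-K\"ahler structure.

\subsection{The uniqueness theorem}\label{sec-proof-unique}

\begin{thm}\label{thm-unique}
Let $X$ and $Y$ be projective irreducible holomorphic symplectic manifolds of dimension $2n$. Let $U$ be a vector bundle on $X\times Y$, twisted by a class from $Y$, which is the kernel of an equivalence $\Phi:D^b(Y,\alpha)\to D^b(X)$. Assume that every $U_y$ is $\omega$-hyperholomorphic. If $E$ is an $\omega$-hyperholomorphic bundle on $X$ with $ch(E)=ch(U_y)$, then $E\cong U_y$ for a unique $y\in Y$.
\end{thm}

\begin{proof}
Set $F:=\Phi^{-1}(E)$ and
\[
T^j(y):=\Ext^j(\cO_y,F)=H^j(X,\SheafHom(U_y,E)).
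\]
Then $T^*(y)$ is a graded module over $\Ext^*(U_y,U_y)=\Ext^*(\cO_y,\cO_y)=\wedge^*T_yY$. The class $\bar\sigma$ acts on it as the element $\bar\sigma\cdot id$ of $\Ext^2(U_y,U_y)=\wedge^2T_yY$. Let $W$ be an irreducible component of the support of $F$, of co-dimension $c$, and let $y$ be a general point of $W$.

\underline{Step 1:} We claim that $\wedge^iT_yY$ annihilates $T^*(y)$ for $i>c$. Trivialize $\alpha$ near $y$, and represent $F$ there by a bounded complex $(P,\partial)$ of free modules with $\partial(y)=0$. Then $T^j(y)\cong P^{j-2n}\otimes\CC(y)$. A tangent vector $t$ acts as the connecting homomorphism associated to the length two subscheme defined by $t$. Up to sign, this is the derivative of $\partial$ in the direction $t$. The dimensions of the spaces $T^j$ are constant on $W$ near its general point $y$. Hence $\partial$ vanishes along $W$, and $T_yW$ acts by zero. The action therefore factors through $\wedge^*(T_yY/T_yW)$, which proves the claim.

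\underline{Step 2:} Let $k\geq0$ be maximal with $T^{n-k}(y)\neq0$. By (V2), $T^*(y)$ is concentrated in degrees $n-k,\dots,n+k$, and $\bar\sigma^k$ acts non-trivially. Step 1 gives $2k\leq c$. So $P$ has length $2k\leq c$, and its cohomology is supported in co-dimension $c$. The acyclicity lemma \cite{PS} shows that $P$ has cohomology in its top degree only. The Auslander--Buchsbaum formula then gives $2k=c$. Thus, at the generic point of $W$, the object $F$ is a sheaf placed in degree $c/2-n$.

\underline{Step 3:} Fix a twisted vector bundle $B\in D^b(Y,\alpha)$ and an ample line bundle $\cO(1)$ on $Y$. The degree found in Step 2 depends only on $c$. Hence the components of maximal dimension of the support of $F$ contribute with the same sign to the leading term of the polynomial $m\mapsto\chi(B(-m),F)$. The degree of this polynomial is thus the dimension of the support. On the other hand,
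\[
\chi(B(-m),F)=\chi(\Phi(B(-m)),E)=\chi(\Phi(B(-m)),U_y)=\rank B.
\]
So the support is finite. For $y$ in the support we get $k=n$, and $\Hom(U_y,E)=T^0(y)\neq0$. The bundle $U_y$ is polystable and simple, hence stable. The bundle $E$ is polystable of the same rank and slope. Therefore $E\cong U_y$. The point $y$ is unique, since $\Phi$ is an equivalence.
\end{proof}

\section{Wall classes and Kneser neighbors}\label{sec-lattices}

In Section \ref{sec-walls} we recall the description of K\"ahler cones. In Section \ref{sec-neighbors} we introduce the lattice of the auxiliary variety $Y$, and we put in normal form a negative class which does not define a wall.

\subsection{The Torelli theorem and K\"ahler cones}\label{sec-walls}

Let $\Lambda_0$ be the $K3$ lattice, and set $\Lambda:=\Lambda_0\oplus\ZZ\delta$ with $(\delta,\delta)=2-2n$. A class is even if and only if it is congruent to $\delta$ modulo $2$.

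Let $\xi\in\Lambda$ be primitive, with $(\xi,\Lambda)=m\ZZ$ and $m>0$. Then $m$ divides $2n-2$, and $\xi\equiv b\delta\pmod{m\Lambda}$ for an integer $b$ prime to $m$ with $|b|\leq m/2$. We say that $\xi$ is a {\em wall class} if
\begin{equation}\label{eq-wall}
-2m^2-(2n-2)b^2\leq(\xi,\xi)<0.
\end{equation}
In particular, the squares of wall classes are bounded in terms of $n$.

Let $\fM$ be a connected component of the moduli space of $\Lambda$-marked manifolds of $K3^{[n]}$-type. We choose it to contain a Hilbert scheme on which $2\delta$ is the class of the exceptional divisor. The following facts are known; see \cite{V-Torelli,M-survey} and \cite{AV,BHT,Mo}.

\begin{enumerate}
\item[(T1)] The component $\fM$ determines a positive cone in $H^{1,1}_\RR$ for every period. The hyperplanes orthogonal to the wall classes\footnote{In \cite{BHT} the walls are given by the projections to $v^\perp=\Lambda$ of the classes $a$ in the Mukai lattice with $(a,a)\geq-2$ and $|(a,v)|\leq n-1$. Suppose that $a$ projects to $k\xi/m$. Let $a_0$ project to $\xi/m$, with $|(a_0,v)|$ minimal. Then $|(a,v)|\leq|k(a_0,v)|$, and so $(a_0,a_0)\geq(a,a)/k^2\geq-2$. The inequality $(a_0,a_0)\geq-2$ is the first inequality in (\ref{eq-wall}).} of type $(1,1)$ cut it into chambers. Sending a marked manifold to its K\"ahler cone is a bijection from the points of $\fM$ with the given period onto the set of chambers.
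\item[(T2)] An isometry of $\Lambda$ preserves $\fM$, if it preserves the orientation of positive three-spaces and acts trivially on the discriminant group.
\item[(T3)] An automorphism of a manifold of $K3^{[n]}$-type is determined by its action on $H^2$ \cite{Be,HT}.
\end{enumerate}

\subsection{Neighbors}\label{sec-neighbors}

Let $N$ be an even lattice and let $r\geq2$. We call $A\in N$ {\em $r$-isotropic} if $(A,N)+r\ZZ=\ZZ$ and $(A,A)\equiv0\pmod{2r}$. Such a class is congruent modulo $r$ to a class $A_1$ with $(A_1,A_1)\equiv0\pmod{2r^2}$. The {\em neighbor} of $N$ at $A$ is the even lattice
\begin{equation}\label{eq-neighbor}
N':=\{\lambda\in N:(\lambda,A)\equiv0\ (\mathrm{mod}\ r)\}+\ZZ\frac{A_1}{r}\ \subset\ N_\QQ.
\end{equation}
It depends only on $A$ modulo $r$, and it agrees with $N$ at all primes not dividing $r$.

Assume that $N$ contains two orthogonal hyperbolic planes. Let $E(N)$ be the group generated by the Eichler transvections. Eichler's criterion states that the $E(N)$-orbit of a primitive vector $\lambda$ with $(\lambda,N)=m\ZZ$ is determined by $(\lambda,\lambda)$ and by the class of $\lambda/m$ in the discriminant group \cite[Prop.~3.3]{GHS}. If $N\subset\Lambda$, then transvections of $N$ extend to transvections of $\Lambda$ fixing $N^\perp$. All elements of $E(\Lambda)$ satisfy the conditions in (T2).

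\begin{lem}\label{lem-transitive}
The group $E(N)$ acts transitively on the residues modulo $r$ of $r$-isotropic classes.
\end{lem}

\begin{proof}
Let $e,f$ be isotropic classes with $(e,f)=1$, and let $A$ be $r$-isotropic. Change the coefficients of $e$ and $f$ in $A$ by multiples of $r$, so that each of their common prime factors divides $r$. Then $(A,N)=\ZZ$. By Eichler's criterion $A$ is in the orbit of $e+\frac{(A,A)}{2}f$, which is congruent to $e$ modulo $r$.
\end{proof}

\begin{lem}\label{lem-normal-form}
Let $H\in\Lambda_0$ be $r$-isotropic. Let $\xi\in\Lambda$ be a primitive class of negative square which is not a wall class. Assume that the lattice $\xi^\perp$ has an $r$-isotropic class $A$ with $A\equiv H\pmod{r\Lambda}$. Then there exists $\gamma\in E(\Lambda)$ such that $\gamma(H)\equiv H\pmod{r\Lambda}$ and $\gamma(\xi)=m\ell+b\delta$, where
\begin{enumerate}
\item $\ell\in\Lambda_0$ is primitive, $(\ell,\ell)\leq-4$, and $(\ell,H)\equiv0\pmod r$;
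\item some $u\in\Lambda_0$ satisfies $(u,\ell)=0$ and $(u,H)\equiv1\pmod r$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m$ and $b$ be as in (\ref{eq-wall}), and write $\xi=m\ell_0+(b+mk)\delta$ with $\ell_0\in\Lambda_0$. The number
\[
\frac{(\xi,\xi)+(2n-2)b^2}{m^2}=(\ell_0,\ell_0)-\frac{2n-2}{m}\,k(2b+mk)
\]
is an even integer. It is at most $-4$, since (\ref{eq-wall}) fails. Choose a primitive class $\ell_1\in\Lambda_0$ with this square. By Eichler's criterion, some $\gamma_1\in E(\Lambda)$ maps $\xi$ to $\xi_1:=m\ell_1+b\delta$.

The lattice $\ell_1^\perp\cap\Lambda_0$ contains two orthogonal hyperbolic planes. Let $e,f$ be the standard basis of one of them. Lemma \ref{lem-transitive} gives $\gamma_2\in E(\xi_1^\perp)$ with $\gamma_2\gamma_1(A)\equiv e$, and $\gamma_3\in E(\Lambda_0)$ with $\gamma_3(e)\equiv H$, modulo $r$. Take $\gamma:=\gamma_3\gamma_2\gamma_1$, $\ell:=\gamma_3(\ell_1)$, and $u:=\gamma_3(f)$.
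\end{proof}

\section{Stable kernels exist for general K\"ahler classes and on walls}\label{sec-existence}

Section \ref{sec-model} describes a kernel on a product of two Hilbert schemes. Section \ref{sec-propagation} deforms kernels along twistor lines orthogonal to a fixed class. We prove the two existence statements in Section \ref{sec-two-props}, and we compare the resulting kernels in Section \ref{sec-compare}.

\subsection{The kernel on a product of Hilbert schemes}\label{sec-model}

Fix $r\geq2$. Let $S_0$ be a $K3$ surface whose Picard group is generated by an ample class $H$ of square $2r(r+1)$, and identify $H^2(S_0,\ZZ)$ with $\Lambda_0$. Let $M_0$ be the moduli space of stable sheaves with Mukai vector $v=(r,H,r+1)$. By \cite{Mu1,Mu2}, $M_0$ is a $K3$ surface, and there is a universal bundle $\cU_0$ on $S_0\times M_0$ which induces an equivalence. The map $(a,\lambda,s)\mapsto\lambda-aH/r$ identifies $H^2(M_0,\ZZ)=v^\perp/v$ with the neighbor $\Lambda_0'$ of $\Lambda_0$ at $H$. The two surfaces then have the same period. We choose the sign of the identification so that $H$ is ample on $M_0$.

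The bundle $\cU_0$ is stable and hyperholomorphic for the class $(H,H)$. Let $(S,M)$ be a marked deformation of $(S_0,M_0)$, such that $S$ and $M$ have the same period and a common K\"ahler class. Buskin proved that $\cU_0$ deforms, along a chain of twistor lines, to a twisted bundle $\cU$ on $S\times M$ \cite{Bu}. The bundles $\cU_y$ remain pairwise non-isomorphic, by (V2).

Let $S^n\stackrel{b}{\leftarrow}\Gamma_S\stackrel{q}{\to}S^{[n]}$ be the isospectral Douady space, and use the same letters for $M$. Set
\begin{equation}\label{eq-Un}
\cU^{[n]}:=\left((q\times q)_*(b\times b)^*\cU^{\boxtimes n}\right)^{\fS_n},
\end{equation}
where $\fS_n$ acts diagonally. The twisting cocycle of $\cU^{\boxtimes n}$ descends to the product of the symmetric powers. Since $q$ is flat, $\cU^{[n]}$ is a twisted bundle of rank $\rho:=n!\,r^n$ on $S^{[n]}\times M^{[n]}$, and its construction works in families. The bundle $\cU_0^{[n]}$ is the kernel of an equivalence \cite[Sec.~11.1]{M-modular}.

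Set $\Lambda':=\Lambda_0'\oplus\ZZ\delta$, which is the neighbor of $\Lambda$ at $H$. Let $\fM$ be the component of the moduli space of $\Lambda$-marked manifolds containing $S_0^{[n]}$. Let $\fM'$ be the component of $\Lambda'$-marked manifolds containing $M_0^{[n]}$. By a {\em pair} we mean a point $(X,Y)\in\fM\times\fM'$ such that $X$ and $Y$ have the same period in $\PP(\Lambda_\CC)$. A {\em K\"ahler class of the pair} is a class $\omega\in\Lambda_\RR$ which is K\"ahler on both. It determines a hyper-K\"ahler structure on $X\times Y$, all of whose twistor fibers are again pairs.

The {\em slope class} $\mu(U)\in H^2(X\times Y,\QQ/\ZZ)$ of a twisted bundle $U$ is the topological invariant of $\PP(U)$ which equals $c_1(U)/\rank U$ in the untwisted case. Write $\mu_X(U)$ and $\mu_Y(U)$ for its two components. Let $\tau\in\Lambda_\QQ\otimes\Lambda_\QQ$ be the inverse of the bilinear form. The bundle $U=\cU_0^{[n]}$ satisfies:
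\begin{enumerate}
\item[(F1)] $\mu_X(U)\equiv H/r+\delta/2\pmod\Lambda$;
\item[(F2)] $\kappa(U_y)=\rho/\sqrt{td_X}$ and $\kappa(U_x)=\rho/\sqrt{td_Y}$;
\item[(F3)] the component of $\kappa_2(U)$ in $H^2(X,\QQ)\otimes H^2(Y,\QQ)$ is $c_0\tau$, for a constant $c_0\neq0$.
\end{enumerate}
Property (F1) is \cite[Lemma 11.1]{M-modular}, and (F2) is \cite[Lemma 11.3]{M-modular}. Property (F3) is the computation in \cite{M-Hodge} of the Hodge isometry attached to this kernel; see also \cite[Sec.~1]{MSYZ}.

\begin{defi}
A {\em Fourier bundle} on a pair $(X,Y)$ is a twisted bundle $U$ of rank $\rho$ on $X\times Y$ satisfying (F1), (F2) and (F3), with the above constant $c_0$. It is {\em separating}, if each $U_y$ is simple and $\Ext^*(U_y,U_{y'})=0$ for $y\neq y'$.
\end{defi}

For a Fourier bundle, $\kappa_2(U)$ is a linear combination of $c_2(X)$, $c_2(Y)$ and $\tau$. It is thus $SU(2)$-invariant for every K\"ahler class $\omega$ of the pair. By (V1), an $\omega$-stable Fourier bundle is $\omega$-hyperholomorphic.

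If $X$ is projective, so is $Y$, by \cite{Hu}. In that case a separating Fourier bundle is the kernel of an equivalence. This follows from the criterion of Bondal--Orlov and Bridgeland, in its twisted form \cite[Theorem 3.2.1]{Ca}.

\begin{lem}\label{lem-no-subsheaf}
Let $\cU$ be as above. Assume that $S$ has a K\"ahler class $\eta$ orthogonal to $\Pic(S)$, and that all $\cU_y$ are $\eta$-stable. Then $\cU^{[n]}$ has no non-zero subsheaf of lower rank.
\end{lem}

\begin{proof}
It suffices to prove this for the restriction of $\cU^{[n]}$ to $S^{[n]}\times\{z\}$, where $z=\{y_1,\dots,y_n\}$ is reduced. The restriction is $(q_*b^*B)^{\fS_n}$, with
\[
B:=\bigoplus_{\pi\in\fS_n}\cU_{y_{\pi(1)}}\boxtimes\cdots\boxtimes\cU_{y_{\pi(n)}}.
\]
Since $q$ is generically a Galois cover, a subsheaf of the restriction determines a saturated $\fS_n$-invariant subsheaf $B'\subset B$ of the same rank. Every line bundle on $S^n$ has degree zero with respect to $(\eta,\dots,\eta)$. Hence $B'$ and $B$ have the same slope. The summands of $B$ are stable, as their connections are irreducible, and they are pairwise non-isomorphic. So $B'$ is a sum of some of them. They are permuted transitively by $\fS_n$, and thus $B'$ is $0$ or $B$.
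\end{proof}

\subsection{Twistor lines orthogonal to a fixed class}\label{sec-propagation}

Let $\Xi$ be either $0$ or $\ZZ\xi$. Here $\xi\in\Lambda\cap\Lambda'$ has negative square, is primitive in both lattices, and is a wall class of neither. A pair with a K\"ahler class $(X,Y,\omega)$ is a {\em $\Xi$-general triple} if $\Pic(X)\cap\omega^\perp=\Xi$.

\begin{lem}\label{lem-propagation}
If one $\Xi$-general triple carries a stable Fourier bundle $U$, then every $\Xi$-general triple carries a stable Fourier bundle with slope class $\mu(U)$. It can be chosen separating if $U$ is.
\end{lem}

\begin{proof}
Let $\Omega$ be the connected manifold of oriented positive planes in $\Xi^\perp_\RR$. Let $\Omega^\circ$ be the dense subset of planes $P$ with $P^\perp\cap\Lambda=\Xi$. Call two points of $\Omega^\circ$ adjacent if they lie in a common positive three-space.

\underline{Step 1:} Any two points of $\Omega^\circ$ are joined by a chain of adjacent ones. Indeed, fix $P_0\in\Omega$. Choose $c\in\Xi_\RR^\perp$ such that $P_0+\RR c$ is a positive three-space and $c^\perp\cap\Lambda=\Xi$. Given $P,Q\in\Omega^\circ$ close to $P_0$, choose $a\in P$ and $a'\in Q$ close to the two vectors of a fixed basis of $P_0$. Then
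\[
P,\quad\langle a,c\rangle,\quad\langle a',c\rangle,\quad Q
\]
is such a chain. The claim follows from the connectedness of $\Omega$ and the density of $\Omega^\circ$.

\underline{Step 2:} Let $P\in\Omega^\circ$. By (T1) there is exactly one pair with period $P$, and every class in its positive cone is a K\"ahler class of the pair. So each positive three-space in $\Xi_\RR^\perp$ containing $P$ comes from a twistor family of this pair. For a K\"ahler class in $\Xi_\RR^\perp$, all line bundles on the product have degree zero. Stability for such a class thus means that there is no non-zero subsheaf of lower rank, which is a condition independent of the class.

By (V1), a stable Fourier bundle over $P$ therefore deforms to a stable Fourier bundle over each adjacent point. The twistor line of a $\Xi$-general triple meets $\Omega^\circ$. Step 1 now gives the first assertion. The second follows by applying (V2) to the bundles $\SheafHom(U_y,U_{y'})$ on each twistor line, as in \cite{KK}.
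\end{proof}

\subsection{Existence}\label{sec-two-props}

The next statement is essentially due to Markman \cite{M-Hodge} and Kapustka--Kapustka \cite{KK}. We include a proof, since we need to prescribe the K\"ahler class. Recall that if $\eta$ is a K\"ahler class on a $K3$ surface $S$, then $\eta-\epsilon\delta$ is a K\"ahler class on $S^{[n]}$ for small $\epsilon>0$.

\begin{prop}\label{prop-general}
Every $0$-general triple $(X,Y,\omega)$ carries an $\omega$-stable separating Fourier bundle with slope class $\mu(\cU_0^{[n]})$.
\end{prop}

\begin{proof}
Apply (\ref{eq-Un}) to the twistor deformation $\cU_t$, $t\in\PP^1$, of $\cU_0$ defined by $H$. The complexes $R\Hom((\cU_t^{[n]})_z,(\cU_t^{[n]})_{z'})$ form a twisted perfect complex on the fiber square of the family $M_t^{[n]}$. The trace maps it to a line bundle on the relative diagonal, placed in degree $2n$. This map is an isomorphism over $t=0$, since $\cU_0^{[n]}$ induces an equivalence. The support of its cone is a closed analytic set, and so lies over finitely many points of $\PP^1$. For all other $t$ the bundle $\cU_t^{[n]}$ is separating.

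Choose such a $t$ with $\Pic(S_t)=0$, and let $\eta$ be its twistor K\"ahler class. Then $(S_t^{[n]},M_t^{[n]},\eta-\epsilon\delta)$ is a $0$-general triple, and $\cU_t^{[n]}$ is stable by Lemma \ref{lem-no-subsheaf}. Lemma \ref{lem-propagation} completes the proof.
\end{proof}

\begin{prop}\label{prop-wall}
Assume that $r$ is a prime not dividing $2n-2$. Let $\xi$ satisfy the assumptions of Lemma \ref{lem-normal-form}. Then every $\ZZ\xi$-general triple $(X,Y,\omega)$ carries an $\omega$-stable Fourier bundle.
\end{prop}

\begin{proof}
Let $\gamma$, $\ell$ and $u$ be as in Lemma \ref{lem-normal-form}. The isometry $\gamma$ preserves $\Lambda'$. The lattices $\Lambda$ and $\Lambda'$ agree at the primes dividing their discriminant, so $\gamma$ acts trivially on the discriminant group of $\Lambda'$. By (T2) it preserves $\fM$ and $\fM'$. It also preserves conditions (F1), (F2) and (F3). We may thus change all markings by $\gamma$ and assume that $\xi=m\ell+b\delta$.

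Pairing with $u$ and using (\ref{eq-neighbor}), we see that
\begin{equation}\label{eq-u}
\Lambda'\cap(\QQ\ell+\QQ\delta)=\ZZ\ell+\ZZ\delta
\qquad\text{and}\qquad
H/r\notin\Lambda_0+\QQ\ell.
\end{equation}
In particular $\xi$ is primitive in $\Lambda'$. Its invariants $m$ and $b$ are the same in both lattices, so it is a wall class of neither.

Let $(S,M)$ be a marked deformation of $(S_0,M_0)$ with a very general common period in $\ell^\perp$. Both Picard groups equal $\ZZ\ell$, by (\ref{eq-u}). They contain no class of square $-2$, and so both K\"ahler cones equal the positive cone. Choose a common K\"ahler class $\eta$ orthogonal to $\ell$, and let $\cU$ be the deformation of $\cU_0$ to $S\times M$. By (\ref{eq-u}), the Brauer class of $\cU_y$ has order $r$. The order of a Brauer class divides the rank of every sheaf twisted by it. Hence $\cU_y$ has no non-zero subsheaf of lower rank. Lemma \ref{lem-no-subsheaf} shows that the Fourier bundle $\cU^{[n]}$ is stable for every K\"ahler class.

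Choose $s\in\QQ$ with $(s\ell-\delta,\xi)=0$. For small $\epsilon>0$, the class
\[
\omega_1:=\eta+\epsilon(s\ell-\delta)=\tfrac12(\eta+2\epsilon s\ell)+\tfrac12(\eta-2\epsilon\delta)
\]
is the sum of a nef class and a K\"ahler class, both on $S^{[n]}$ and on $M^{[n]}$. Furthermore $(\ZZ\ell+\ZZ\delta)\cap\omega_1^\perp=\ZZ\xi$. So $(S^{[n]},M^{[n]},\omega_1)$ is a $\ZZ\xi$-general triple, and Lemma \ref{lem-propagation} applies.
\end{proof}

\subsection{Comparison of kernels}\label{sec-compare}

Let $(X,Y)$ be a projective pair. Assume that a class $\beta\in\Pic(X)_\QQ$ is given, with
\begin{equation}\label{eq-beta}
\beta\equiv H/r+\delta/2\pmod\Lambda.
\end{equation}
By (F1), the Brauer class of a Fourier bundle $U$ is then pulled back from $Y$. After tensoring by a line bundle, we may arrange that the $U_y$ are untwisted and that
\begin{equation}\label{eq-ch}
ch(U_y)=\rho\exp(\beta)/\sqrt{td_X}.
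\end{equation}
We always normalize $U$ in this way. For a real ample class $\omega$, let $\cM(\omega)$ be the set of isomorphism classes of $\omega$-stable bundles on $X$ with Chern character (\ref{eq-ch}). These are $\omega$-hyperholomorphic, by (V1). If $(X,Y,\omega)$ is $0$-general and $U$ is given by Proposition \ref{prop-general}, then Theorem \ref{thm-unique} yields
\begin{equation}\label{eq-M}
\cM(\omega)=\{U_y:y\in Y\}.
\end{equation}

\begin{lem}\label{lem-family}
Let $U$ be a separating Fourier bundle. Let $V$ be a bundle on $X\times Y$, twisted by a class from $Y$, such that each $V_y$ is isomorphic to some $U_{\psi(y)}$. Assume that the component of $\kappa_2(V)$ in $H^2(X,\QQ)\otimes H^2(Y,\QQ)$ is $c_0(\theta\otimes1)\tau$, for an isometry $\theta$ of $\Lambda_\QQ$. Then $\psi$ is an automorphism of $Y$ acting on $H^2(Y,\QQ)$ by $\psi^*=\theta^{-1}$. Moreover, $V$ is the tensor product of $(1\times\psi)^*U$ with a twisted line bundle from $Y$.
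\end{lem}

\begin{proof}
The graph of $\psi$ is the closed subset of $Y\times Y$ where $\Hom(U_{y'},V_y)\neq0$. Hence $\psi$ is a morphism. The direct image on $Y$ of $\SheafHom((1\times\psi)^*U,V)$ is a twisted line bundle, and the evaluation map gives the last assertion. Comparing the classes $\kappa_2$ we get $(\theta\otimes1)\tau=(1\otimes\psi^*)\tau$, so that $\psi^*=\theta^{-1}$. By Fujiki's relation $\psi$ has degree one. It is \'etale since $K_Y$ is trivial, and so it is an automorphism.
\end{proof}

The discriminant of a bundle with Chern character (\ref{eq-ch}) is a fixed multiple of $c_2(X)$. By \cite[Prop.~3.4]{OG} there is a constant $a$ with the following property. Call $\xi^\perp$ a {\em numerical wall} if $\xi\in\Pic(X)$ and $-a\leq(\xi,\xi)<0$. Then the numerical walls are locally finite in the ample cone, and $\cM(\omega)$ is constant on each connected component of their complement.\footnote{The cited statement is for rational classes. It extends to real ones, since the set of classes for which a given bundle is stable is open and convex.}

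\begin{prop}\label{prop-crossing}
Let $r$ and $\xi$ be as in Proposition \ref{prop-wall}. Let $\omega\in\Pic(X)_\RR$ be such that $(X,Y,\omega)$ is $\ZZ\xi$-general. Then $\cM(\omega_+)=\cM(\omega_-)$ for all $\omega_\pm\in\Pic(X)_\RR$ sufficiently close to $\omega$ and satisfying $\Pic(X)\cap\omega_\pm^\perp=0$.
\end{prop}

\begin{proof}
Let $V$ be the bundle provided by Proposition \ref{prop-wall}. By (V3) it is $\omega_\pm$-stable. Hence it is $\omega_\pm$-hyperholomorphic, and so is each $V_y$. Let $U^\pm$ be the bundles provided by Proposition \ref{prop-general} for $\omega_\pm$. Theorem \ref{thm-unique} gives $V_y\cong U^\pm_{\psi_\pm(y)}$. The maps $\psi_\pm$ are bijective, by Lemma \ref{lem-family}. By (\ref{eq-M}), both sets $\cM(\omega_\pm)$ are equal to $\{V_y:y\in Y\}$.
\end{proof}

\section{Equivariantly birational varieties have equivalent equivariant categories}\label{sec-main}

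We prove Theorem \ref{thm-main} in this section. Section \ref{sec-one-wall} reduces it to the crossing of one wall, and Section \ref{sec-Y} constructs the auxiliary variety. In Section \ref{sec-invariance} we show that the resulting equivalence commutes with $G$, and we linearize its kernel.

\subsection{Reduction to adjacent chambers}\label{sec-one-wall}

The birational map induces a $G$-equivariant Hodge isometry between $H^2(X,\ZZ)$ and $H^2(X',\ZZ)$, which is a parallel transport operator \cite{Hu}. We may thus regard $X$ and $X'$ as points of $\fM$ with the same period. The group $G$ acts on $\Lambda$ and preserves $\fM$.

Set $N:=\Pic(X)^G_\RR$ and $\Sigma:=\Pic(X)\cap N^\perp$. The space $N$ contains an ample class. Hence $\Sigma$ is negative definite and contains no wall class. In case (\ref{case-trivial}) we have $\Sigma=0$.

The wall classes cut the positive cone of $N$ into a locally finite collection of chambers. By (T1), each chamber lies in the K\"ahler cone of a unique point of $\fM$ with the given period. That point is fixed by $G$. By (T3), $G$ acts on the corresponding projective variety, and for $X$ and $X'$ this is the given action. Join an invariant ample class of $X$ to one of $X'$ by a general segment. We see that it suffices to treat the case where the chambers of $X$ and $X'$ have a common face of co-dimension one in $N$.

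This face spans $N\cap w^\perp$, for some $w\in\Pic(X)^G$ of negative square. Choose $h\in\Pic(X)^G\cap w^\perp$ of positive square. Let $\omega_*$ be a very general point of the face, and set $\Pi:=\Pic(X)\cap\omega_*^\perp$. The lattice $\Pi$ is negative definite and orthogonal to $h$, and $\Pi\cap w^\perp=\Sigma$.

\subsection{The auxiliary variety}\label{sec-Y}

Let $\Pi_0$ be the finite set of classes in $\Pi$ whose square is at least four times the lower bound for squares of wall classes. Choose a prime $p$ such that:
\begin{itemize}
\item $p$ does not divide $(2n-2)(h,h)(w,w)$;
\item $p>|(\zeta,w)|$ for all $\zeta\in\Pi_0$;
\item $-(h,h)/(w,w)$ is a square modulo $p$.
\end{itemize}
There is an integer $t$, prime to $p$, such that $A_p:=h+tw$ has square divisible by $p$. Note that $(A_p,h)$ is prime to $p$. Let $L$ be the class in Theorem \ref{thm-main}, and set
\[
\begin{array}{llll}
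r:=p,&A:=A_p,&\beta:=A_p/p+L/2&\text{if $L$ is even},\\
r:=2p,&A:=2A_p+p(L+\delta),&\beta:=A_p/p+L/2&\text{otherwise}.
\end{array}
\]
The second line occurs only in case (\ref{case-trivial}). There $L+\delta$ pairs oddly with some class, and its square is divisible by $4$. So in both lines $A$ is $r$-isotropic and is $G$-invariant modulo $r$. The class $\beta$ is $G$-invariant and algebraic, and $\beta\equiv A/r+\delta/2$ modulo $\Lambda$.

We apply Section \ref{sec-existence} with this value of $r$. By Lemma \ref{lem-transitive} and (T2), we may change the markings of $X$ and $X'$ so that $A\equiv H$ modulo $r$. Then (\ref{eq-beta}) holds.

\begin{lem}\label{lem-Y}
There exists $Y\in\fM'$, with the period of $X$, on which $\omega_*$ is a K\"ahler class.
\end{lem}

\begin{proof}
By (T1), we need to show that no wall class $\zeta$ of $\Lambda'$ lies in $\Pi_\QQ$. Suppose that one does, and write $\zeta=\lambda+kA_1/r$ as in (\ref{eq-neighbor}). We have $(\zeta,h)=0$, while $(A_1,h)$ is prime to $p$. So $p$ divides $k$. Hence $\zeta_1:=(r/p)\zeta$ belongs to $\Pi_0\cap\Lambda'$, and $(\zeta_1,A)$ is divisible by $p$. As $(\zeta_1,h)=0$, it follows that $p$ divides $(\zeta_1,w)$. The choice of $p$ forces $(\zeta_1,w)=0$. Thus $\zeta_1$ is a non-zero element of $\Sigma$.

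This is impossible in case (\ref{case-trivial}). In case (\ref{case-even}) we have $r=p$ and $\Sigma\subset\Lambda'$, so $\zeta$ is primitive in $\Lambda$ too. The lattices $\Lambda$ and $\Lambda'$ agree at the primes dividing $2n-2$. Hence $\zeta$ is a wall class of $\Lambda$ lying in $\Sigma$, a contradiction.
\end{proof}

\begin{lem}\label{lem-invariant}
There exists $\omega\in\Pic(X)_\RR$, such that $(X,Y,\omega)$ is $0$-general and the set $\cM(\omega)$ is $G$-invariant. The same holds for $X'$.
\end{lem}

\begin{proof}
Let $\omega_0\in N$ be a very general point of the chamber of $X$, close enough to $\omega_*$ to be K\"ahler on $Y$. Then $\Pic(X)\cap\omega_0^\perp=\Sigma$. Let $C$ be a $G$-invariant convex open neighborhood of $\omega_0$ in $\Pic(X)_\RR$. We take it so small that it consists of K\"ahler classes of the pair, and that each numerical wall meeting it passes through $\omega_0$. Such a wall has the form $\xi^\perp$, with $\xi\in\Sigma$ primitive.

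In case (\ref{case-trivial}) there are no such walls. In case (\ref{case-even}), $\xi$ is not a wall class. Both $A$ and $h$ lie in $\xi^\perp$, so $A$ is an $r$-isotropic class of the lattice $\xi^\perp$. Proposition \ref{prop-crossing} therefore applies at very general points of $\xi^\perp\cap C$. In both cases we conclude that $\cM(\omega)$ is the same set for all $\omega\in C$ lying on no numerical wall. For very general $\omega\in C$ and $g\in G$ we get $g^*\cM(\omega)=\cM(g^*\omega)=\cM(\omega)$, where the first equality uses the invariance of $\beta$.
\end{proof}

\subsection{Invariance and linearization of the kernel}\label{sec-invariance}

Let $U$ on $X\times Y$ and $U'$ on $X'\times Y$ be given by Proposition \ref{prop-general}, for the classes in Lemma \ref{lem-invariant}. We have $\mu_Y(U)=\mu_Y(U')$. So we may assume that $U$ and $U'$ are twisted by the same cocycle from $Y$, and that $c_1(\SheafHom(U_x,U'_{x'}))=0$. They induce equivalences
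\[
\Phi:D^b(Y,\alpha)\to D^b(X),\qquad\Phi':D^b(Y,\alpha)\to D^b(X').
\]
Set $\Psi:=\Phi'\circ\Phi^{-1}$. By (F2), the objects $\Phi^{-1}(\cO_x)=U_x^\vee[2n]$ and $(\Phi')^{-1}(\cO_{x'})=(U'_{x'})^\vee[2n]$ are numerically equivalent. Hence $\Psi$ maps the numerical class of a point to the numerical class of a point. Since $\Psi$ preserves the Euler pairing, it preserves ranks.

\begin{lem}\label{lem-commute}
For every $g\in G$ we have $g^*\circ\Psi\cong\Psi\circ g^*$.
\end{lem}

\begin{proof}
By (\ref{eq-M}) and Lemma \ref{lem-invariant}, we may apply Lemma \ref{lem-family} to $V=(g\times1)^*U$ and $\theta=g^*$. We get an automorphism $\psi$ of $Y$ and an isomorphism $g^*\circ\Phi\cong\Phi\circ\Theta$. Here $\Theta$ is tensorization by a twisted line bundle, followed by $\psi_*$. Similarly $g^*\circ\Phi'\cong\Phi'\circ\Theta'$, for an automorphism $\psi'$.

Both $\psi$ and $\psi'$ act on $H^2(Y,\QQ)$ as $(g^*)^{-1}$. So $\psi=\psi'$, by (T3). Thus $\Theta'\circ\Theta^{-1}$ is tensorization by an untwisted line bundle $D$ on $Y$, and
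\[
g^*\circ\Psi\circ(g^*)^{-1}\circ\Psi^{-1}\cong\Phi'\circ(D\otimes-)\circ(\Phi')^{-1}.
\]
The left hand side fixes the numerical class of a point. Hence $D\otimes(U'_{x'})^\vee$ is numerically equivalent to $(U'_{x'})^\vee$. The latter has positive rank, so $D$ is numerically trivial. As $Y$ is simply connected, $D$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $K\in D^b(X\times X')$ be the kernel of $\Psi$. It is simple. By Lemma \ref{lem-commute} and the uniqueness of kernels of equivalences, there are isomorphisms $K\to(g\times g)^*K$ for $g\in G$. Their failure to be a linearization is a scalar two-cocycle, whose class we denote by $c\in H^2(G,\CC^*)$.

These isomorphisms induce isomorphisms on $\Psi(\cO_X)$ and on each of its cohomology sheaves, with the same cocycle. Let $J$ be the alternating product of the determinants of these sheaves. The line bundle $J$ is $G$-invariant. Its obstruction class is $c^{\rank\Psi(\cO_X)}=c$. Therefore $K\otimes J^{-1}$ admits a linearization for the diagonal action of $G$ \cite[Lemma 1]{Pl}. A linearized kernel of an equivalence induces an equivalence of the equivariant derived categories \cite[Lemma 5]{Pl}. Hence $D^b([X/G])\cong D^b([X'/G])$.
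\end{proof}

\section{Enriques manifolds}\label{sec-Enriques}

We deduce Theorem \ref{thm-Enriques} by finding the class $L$ required in Theorem \ref{thm-main}.

\begin{proof}[Proof of Theorem \ref{thm-Enriques}]
Set $G:=\pi_1(Z)$. The birational map $Z\dashrightarrow Z'$ is an isomorphism in co-dimension one. It identifies $\pi_1(Z')$ with $G$ and lifts to a $G$-equivariant birational map $X\dashrightarrow X'$ of the universal covers. The variety $X'$ is irreducible holomorphic symplectic, and it is of $K3^{[n]}$-type by \cite{Hu}. Since $H^{2,0}(Z)=0$, we have $\Pic(X)^G=H^2(X,\ZZ)^G$. Identify $H^2(X,\ZZ)$ with $\Lambda$.

(a) Each class $g^*\delta$ is congruent to $\delta$ modulo $2$. As $d$ is odd, the invariant class $\sum_{g\in G}g^*\delta$ is even. Case (\ref{case-even}) of Theorem \ref{thm-main} applies.

(b) Here $g^*\delta\equiv\delta$ modulo $(2n-2)\Lambda$. Hence $\sum_{g\in G}g^*\delta=d\delta+(2n-2)\lambda$ for some $\lambda\in\Lambda$. The integer $n$ is odd, since $d$ divides $n+1$. So $\frac d2\delta+(n-1)\lambda$ is an invariant even class, and case (\ref{case-even}) applies again.

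(c) The group $G$ acts trivially on $\Pic(X)$. By (a) we may assume that $d$ is even, so that $n$ is odd. If $\Pic(X)$ has rank one, then the birational map preserves an ample class and is an isomorphism. Assume that the rank is at least two. By case (\ref{case-trivial}), it suffices to show that the quadratic form $Q(L):=(L,L)/2$ has a non-trivial zero on $\Pic(X)/2\Pic(X)$.

Suppose that it has none. Then the rank is two, and $Q$ reduces modulo $2$ to $x^2+xy+y^2$. Fix $k$ with $2^k>n$. By Hensel's lemma, there is $L\in\Pic(X)$ with $Q(L)\equiv-1$ modulo $2^k$. The Riemann--Roch formula for $K3^{[n]}$-type \cite{EGL} and Lucas' congruence give
\[
\chi(X,L)=\binom{Q(L)+n+1}{n}\equiv\binom nn=1\pmod2.
\]
But $L$ is invariant under the cyclic group $G$, and so it descends to $Z$. Hence $\chi(X,L)$ is divisible by the even number $d$, a contradiction.
\end{proof}

\end{document}
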